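\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fw}{\mathfrak w}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Thompson's theorem for Lie algebras]
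{Thompson's theorem \\ for finitely generated Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Lie algebra over an infinite field of any
characteristic is locally solvable if its 2-generated subalgebras
are solvable of bounded derived length. For infinite fields this
answers a Burnside-type question of Guralnick, Kunyavski\u\i,
Plotkin and Shalev. The result follows from a structure theorem
which applies to an arbitrary multilinear identity. We also show
that the corresponding statement for a single element is false, both
for finitely generated Lie algebras and for finitely generated
residually finite groups.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

By a theorem of J.~Thompson \cite{Th} (a short proof is given in
\cite{Fl}), the solvability of a finite group can be tested on its
2-generated subgroups. The same holds for finite dimensional Lie
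algebras over an infinite field of characteristic zero or $p>3$; see
\cite{GKNP} and \cite[Theorem 2.6]{GKPS}. In infinite dimension the
test fails. Golod's construction \cite{Go} gives 3-generated
nonsolvable Lie algebras in which any two elements generate a
nilpotent subalgebra.

Guralnick, Kunyavski\u\i, Plotkin and Shalev asked whether a Lie
algebra must be solvable, or at least locally solvable, if the
derived lengths of its 2-generated subalgebras are bounded
\cite[Question 5.6]{GKPS}; related problems are discussed in
\cite{GPS}. For nilpotency in place of solvability, the local
statement follows from the theorem of Kostrikin \cite{Ko} and
Zelmanov \cite{Z1}, \cite{Z2} that underlies the solution of the
restricted Burnside problem. Our main result is its solvable
counterpart.

\begin{theorem} \label{th:main}
Let $L$ be a Lie algebra over an infinite field $k$. Suppose that
every $2$-generated subalgebra of $L$ is solvable of derived length
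at most $d$. Then $L$ is locally solvable. If $L$ is generated by $c$
elements, its derived length is bounded in terms of $c$, $d$ and the
characteristic of $k$.
\end{theorem}

Equivalently, a variety of Lie algebras over an infinite field is
locally solvable as soon as its 2-generated members are solvable. In
positive characteristic the word ``locally'' cannot be omitted
(Example \ref{ex:charp}).

The hypothesis of Theorem \ref{th:main} imposes no Engel condition,
and the algebras in question may have exponential growth. We deduce
the theorem from a general fact: an identity which holds on pairs
governs the whole of a finitely generated algebra, apart from an
algebra of matrices at the top.

\begin{theorem} \label{th:structure}
Let $L$ be a finitely generated Lie algebra over an infinite field
$k$, and let $\theta$ be a multilinear Lie polynomial of degree at
least $2$ which vanishes on every $2$-generated subalgebra of $L$.
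Then $L$ has a chain of ideals
$$
0=J_0\subseteq J_1\subseteq\dots\subseteq J_s
$$
such that $\theta$ vanishes on each $J_i/J_{i-1}$ and $L/J_s$ embeds
in $\mathfrak{gl}_n(C)$, where $C$ is a direct product of field
extensions of $k$.
\end{theorem}

To handle the top quotient we need the finite dimensional case.

\begin{theorem} \label{th:finite}
A finite dimensional Lie algebra over an infinite field is solvable
if all its $2$-generated subalgebras are solvable.
\end{theorem}

This is new in characteristics $2$ and $3$. It proves, for all
infinite fields, the conjecture of Bowman, Towers and Varea
\cite{BTV} that a simple minimal nonsolvable Lie algebra is
2-generated. The proof in \cite{GKPS} for $p>3$ rests on Schue's
description of such algebras \cite{Sc}. Ours uses no classification.

The proof of Theorem \ref{th:structure} invokes two deep results:
Zelmanov's theorem, and the Razmyslov--Kemer--Braun theorem on the
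radical of a finitely generated PI-algebra. They are stated below as
Theorems \ref{th:Z} and \ref{th:RKB}. In Section \ref{sec:der} we
turn the hypothesis on pairs into identities involving a derivation
$\ad u$. These can be applied only at a bounded distance from
$\theta$, whereas the elements of an ideal arise from its generators
by arbitrarily long products. The main step, Proposition
\ref{prop:short}, removes this obstacle by working in the commutative
graded algebra attached to the enveloping algebra. The use of
alternating expressions to move powers of an element from one place
to another goes back to the work of Razmyslov and Kemer on Capelli
identities \cite{Ra}, \cite{Ke}.

The main theorem of \cite{GKPS} says that an element $y$ of a finite
group lies in the solvable radical if $\langle x,y\rangle$ is
solvable for all $x$, and there is an analogue for finite dimensional
Lie algebras of characteristic zero. One might expect Theorem
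\ref{th:main} to have such a refinement. It does not.

\begin{theorem} \label{th:element}
{\rm (i)} Over every field of characteristic zero there are a
finitely generated Lie algebra $L$ and an element $y\in L$ such that
$\langle x,y\rangle$ is solvable of derived length at most $3$ for
all $x\in L$, while the ideal generated by $y$ is not solvable.

{\rm (ii)} There are a finitely generated residually finite group $G$
and an element $y\in G$ such that $\langle x,y\rangle$ is solvable of
derived length at most $3$ for all $x\in G$, while the normal closure
of $y$ is not solvable.
\end{theorem}

Part (ii) shows that \cite[Question 5.3]{GKPS} has a negative answer
even for finitely generated groups. We do not settle the group
analogue of Theorem \ref{th:main}, nor the case of finite ground
fields; see Section \ref{sec:concl}.

\medskip

Throughout, $k$ is an infinite field. Thus if a polynomial map takes
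all its values in a subspace, its coefficients lie in that subspace.
We use the usual consequences freely. Identities persist under
extension of scalars, and relatively free algebras are graded. A
subspace of a graded space is graded if it is stable under the maps
which multiply the $i$th component by $\tau^i$, $\tau\in k^*$.

\section{Finite dimensional Lie algebras} \label{sec:finite}

We begin with Theorem \ref{th:finite}. The idea is to find a factor
of the characteristic polynomial which is invariant under too many
translations.

\begin{proof}[Proof of Theorem \ref{th:finite}]
The derived length of a solvable subalgebra is at most the dimension
of the algebra, so the hypothesis can be expressed by identities. We
may therefore assume that $k$ is algebraically closed. Let $L$ be a
counterexample of least dimension $n$. Then $L$ is simple and
nonabelian.

By Engel's theorem some $\ad u$ is not nilpotent. The span of all
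elements $(\ad u)^nx$ is an ideal, because $[\ad v,(\ad u)^n]$ is the
coefficient of $\tau$ in $(\ad (u+\tau[v,u]))^n$. Hence
\begin{equation} \label{eq:span}
L=\sum_{u\in L}(\ad u)^nL .
\end{equation}

Let $F_1,\dots,F_s$ be the irreducible factors of the polynomial
$\det(t-\ad x)$ on $L\times k$ which are different from $t$. We take
them monic in $t$. For $u,w\in L$ let $Y(u,w)$ be the span of the
elements $(\ad u)^jw$ with $j\ge n$. Put
\begin{align*}
X_i&=\{(u,w,\lambda)\in L\times L\times k : F_i(w,\lambda)=0\},\\
Z_i&=\{(u,w,\lambda) : F_i(w+y,\lambda)=0 \text{ for all }
y\in Y(u,w)\}.
\end{align*}
Then $X_i$ is irreducible of dimension $2n$, the set $Z_i$ is closed
in $X_i$, and the projection $\pi\colon X_i\to L\times L$ is a finite
morphism. So $Z=\bigcup_i\pi(Z_i)$ is closed.

We claim that $(u,w)\in Z$ whenever $(\ad u)^nw\ne0$. Let
$H=\langle u,w\rangle$, and let $N$ be the last term of its lower
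central series. Then $Y(u,w')\subseteq N$ for all $w'\in H$, and in
particular $N\ne0$. As $H$ is solvable, $N/[N,N]$ has an irreducible
quotient $H$-module $V$. The ideal $N$ acts trivially on $V$, and
$HV=V$ since $[H,N]=N$. By Engel's theorem, the elements $w'\in H$
which have a nonzero eigenvalue $\lambda$ on $V$ form a dense open
subset of $H$. For such $w'$ and $\lambda$, the number $\lambda$ is
an eigenvalue of $\ad(w'+y)$ for every $y\in Y(u,w')$. Thus the
product of the polynomials $y\mapsto F_i(w'+y,\lambda)$ vanishes on
the vector space $Y(u,w')$, and so does one of the factors. Hence
$(u,w')\in Z$. Since $Z$ is closed, the claim follows.

So $Z$ is dense, and $\pi(Z_i)=L\times L$ for some $i$. Comparing
dimensions gives $Z_i=X_i$. Write $F=F_i$.

Fix $u$, and let $L=L_0\oplus L_1$ be the Fitting decomposition for
$\ad u$, with $L_1=(\ad u)^nL$. The projection onto $L_1$ is a
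polynomial in $\ad u$ with no terms of degree less than $n$. Hence
$w_1\in Y(u,w_0+w_1)$ for $w_0\in L_0$, $w_1\in L_1$. Since
$Z_i=X_i$, every root of $F(w_0+w_1,t)$ is a root of $F(w_0,t)$. For
fixed $w_0$ the polynomial map $w_1\mapsto F(w_0+w_1,t)$ therefore
takes finitely many values, and so is constant. Thus $F$ is invariant
under translation by $(\ad u)^nL$, for every $u$. By \eqref{eq:span}
we get $F(x,t)=F(0,t)$. This is a power of $t$, a contradiction.
\end{proof}

\section{Identities with a derivation} \label{sec:der}

In Sections \ref{sec:der}--\ref{sec:fg} we fix a multilinear Lie
polynomial $\theta$ of degree $m\ge2$, and $L$ denotes a Lie algebra
such that $\theta$ vanishes on all its 2-generated subalgebras.

\begin{defn}
Let $f$ be an $n$-linear map on an $L$-module, and let $u\in L$. Put
$$
(f\cdot t_1^{a_1}\cdots t_n^{a_n})(x_1,\dots,x_n)
=f(u^{a_1}x_1,\dots,u^{a_n}x_n),
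$$
and define $f\cdot P$ for $P\in k[t_1,\dots,t_n]$ by linearity. We
say that $P$ \emph{kills $f$ at $u$} if $f\cdot P=0$, and that $P$
\emph{kills} $f$ if this holds for every $u\in L$.
\end{defn}

The polynomials which kill $f$ form an ideal. Unless another module
is named, we use the adjoint module, so that $ux=[u,x]$. We write
$$
\Delta(t_1,\dots,t_n)=\det(t_j^{i-1})=\prod_{i<j}(t_j-t_i).
$$

\begin{lemma} \label{lem:vand}
Let $b_1,\dots,b_m$ be Lie monomials such that
$g=\theta(b_1,\dots,b_m)$ is multilinear in $x_1,\dots,x_n$. Then
$\Delta(t_1,\dots,t_n)$ kills $g$.
\end{lemma}

\begin{proof}
The elements $u^aw$ lie in $\langle u,w\rangle$. Hence
$(g\cdot P)(w,\dots,w)=0$ for every polynomial $P$ and every
$w\in L$. Linearizing in $w$, we obtain
$$
\sum_{\sigma\in S_n}g^\sigma\cdot P(t_{\sigma(1)},\dots,t_{\sigma(n)})=0,
$$
where $g^\sigma=g(x_{\sigma(1)},\dots,x_{\sigma(n)})$. We may multiply
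such relations by polynomials in $t_1,\dots,t_n$ and add them. This
gives
$$
\sum_{\sigma\in S_n}g^\sigma\cdot\prod_{i<j}(t_j-t_{\sigma(i)})=0 .
$$
The product is zero unless $\sigma(i)\le i$ for all $i$, that is,
unless $\sigma=1$.
\end{proof}

We need a version of Lemma \ref{lem:vand} in which the polynomial
involves only some of the variables. The following computation in a
free Lie algebra will provide it. Suppose that every variable is
given a weight in a vector space $\Omega$ over $k$. The weight of a
monomial is the sum of the weights of its variables.

\begin{lemma} \label{lem:split}
Let $T\subset\Omega$ be finite, and let $b$ be a multilinear Lie
monomial. Suppose that the weights of the variables of $b$ span a
space of dimension at least $|T|+3$. Then $b$ is a linear combination
of monomials $[c_1,[c_2,c_3]]$ in the same variables, where the
weights of $c_1,c_2,c_3$ are distinct and do not lie in $T$.
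\end{lemma}

\begin{proof}
We first note a standard fact. Let $\Lambda$ be a subspace of
$\Omega$. If a monomial has weight in $\Lambda$ and involves a
variable of weight outside $\Lambda$, then it is a combination of
monomials $[c,c']$ in which both $c$ and $c'$ have weights outside
$\Lambda$. Indeed, write the monomial as $[a,a']$. If the weight of
$a$ is outside $\Lambda$, so is that of $a'$. Otherwise we may assume
that $a$ contains the given variable. By induction $a$ is a
combination of monomials $[c,c']$ of the required kind, and we use
$$
[[c,c'],a']=[[c,a'],c']+[c,[c',a']].
$$

Now let $\Lambda$ be spanned by $T$ and the weight of $b$. By the
above we may assume that $b=[c_1,c]$, where $c_1$ and $c$ have weights
outside $\Lambda$. These weights lie in a space
$\Lambda'\supset\Lambda$ of dimension at most $|T|+2$. Some variable
has weight outside $\Lambda'$, and by symmetry we may assume that it
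occurs in $c$. Then $c$ is a combination of monomials $[c_2,c_3]$,
where the weights $\omega_2,\omega_3$ of $c_2,c_3$ are outside
$\Lambda'$. It remains to see that $\omega_2\ne\omega_3$. Otherwise
$2\omega_2\in\Lambda'\setminus\Lambda$. This is absurd in
characteristic $2$, and in any other characteristic it gives
$\omega_2\in\Lambda'$.
\end{proof}

\begin{prop} \label{prop:marked}
Let $g=\theta(b_1,\dots,b_m)$ be as in Lemma \ref{lem:vand}, and let
some of the variables be marked. Suppose that each $b_j$ either is a
single marked variable or involves at least $3m$ marked variables.
Then $g$ is killed by a nonzero polynomial which involves only those
$t_i$ for which $x_i$ is marked.
\end{prop}

\begin{proof}
Let $A$ be the subalgebra of $k[t_1,\dots,t_n]$ generated by these
$t_i$. If the assertion is false, there is a prime ideal $\fp$ which
contains all polynomials killing $g$ and satisfies $\fp\cap A=0$.
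Give $x_i$ the weight $t_i+\fp$ in $\Omega=k[t_1,\dots,t_n]/\fp$. The
marked variables then have linearly independent weights. The weight
of a monomial $c$ is $\ell(c)+\fp$, where $\ell(c)$ is the sum of the
$t_i$ over the variables $x_i$ of $c$.

We cut the $b_j$ into pieces. Each $b_j$ which is a single marked
variable is one piece. We treat the other $b_j$ in turn by Lemma
\ref{lem:split}, each time obtaining three new pieces. For $T$ we
take the set of weights of the pieces obtained so far in the term
under consideration. Since $|T|\le3(m-1)$, the lemma applies. In the
end $g$ is a linear combination of polynomials $h(c_1,\dots,c_q)$,
where $h$ has the form considered in Lemma \ref{lem:vand} and the
pieces $c_1,\dots,c_q$ have distinct weights.

As $\ad u$ is a derivation, Lemma \ref{lem:vand} shows that
$h(c_1,\dots,c_q)$ is killed by $\Delta(\ell(c_1),\dots,\ell(c_q))$.
This polynomial is not in $\fp$. The product of these polynomials
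over all the terms kills $g$ and is not in $\fp$, a contradiction.
\end{proof}

We shall have no control over the polynomial given by Proposition
\ref{prop:marked}. The next lemma lets us replace it by Vandermonde
determinants, at the cost of more variables.

\begin{lemma} \label{lem:interp}
Let $D\in k[t_1,\dots,t_n]$ be nonzero and of degree less than $r$ in
each variable. Then $\prod_{i=1}^n\Delta(t_{i1},\dots,t_{ir})$ lies
in the ideal generated by the polynomials
$D(t_{1j_1},\dots,t_{nj_n})$, where $1\le j_1,\dots,j_n\le r$.
\end{lemma}

\begin{proof}
The vector formed by these $r^n$ polynomials is obtained from the
vector of coefficients of $D$ by applying the tensor product of $n$
Vandermonde matrices. Now apply the tensor product of their
adjugates.
\end{proof}

\section{Enveloping algebras} \label{sec:env}

In this section we assume in addition that $L=\bigoplus_{i\ge1}L_i$
is graded and is generated by the finite dimensional space $L_1$. Let
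$U=\bigoplus_{i\ge0}U_i$ be its universal enveloping algebra, with
the induced grading. Let $F_a\subset U$ be the span of all products
of at most $a$ elements of $L$.

Finite generation enters through Zelmanov's theorem
\cite{Z1}, \cite{Z2}; see also \cite[Theorem 1.1]{Z3}.

\begin{theorem}[Zelmanov] \label{th:Z}
A finitely generated Lie algebra over a field which satisfies an
identity $(\ad u)^nx=0$ is nilpotent.
\end{theorem}

\begin{lemma} \label{lem:cofinite}
For every $r\ge1$ there are an integer $N$ and a finite nonempty
subset $\cU$ of $E=L_1+\dots+L_N$ such that
$$
U=U_0+\dots+U_{N-1}+\sum_{u\in\cU}u^rU,\qquad
L=E+\sum_{u\in\cU}(\ad u)^rL .
$$
\end{lemma}

\begin{proof}
The right ideal $I=\sum_{u\in L}u^rU$ is graded. It is two-sided,
since $[v,u^r]$ is the coefficient of $\tau$ in $(u+\tau[v,u])^r$.
The image of $L$ in $U/I$ satisfies $(\ad u)^{2r-1}=0$, so it is
finite dimensional by Theorem \ref{th:Z}. The algebra $U/I$ is
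spanned by the ordered monomials in a basis of this image with
exponents less than $r$. Hence $U_N\subseteq I$ for some $N\ge1$.

If $u'$ is the projection of $u\in L$ to $E$, then $u^r-u'^r$ has
components only in degrees greater than $N$. So the graded right
ideal $\sum_{u\in E}u^rU$ also contains $U_N$. As $U_N$ is finite
dimensional, finitely many elements $u$ suffice. Finally,
$U_{N+i}=U_NU_i$ and $L_{N+i}=U_NL_i$ for $i\ge1$.
\end{proof}

\begin{lemma} \label{lem:greedy}
Let $M$ be an $L$-module, let $\cU\subset L$ be finite and nonempty,
and let $f$ be a nonzero $n$-linear form on $M$, where
$n\ge r|\cU|$. Suppose that for every $u\in\cU$:
\begin{itemize}
\item[(a)] there is $b$ such that $f$ vanishes whenever one of its
arguments lies in $u^bM$;
\item[(b)] $\Delta(t_{j_1},\dots,t_{j_r})$ kills $f$ at $u$ for all
$j_1<\dots<j_r$.
\end{itemize}
Then there are $j<r|\cU|$ and $y_1,\dots,y_j\in M$ such that the form
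$f(y_1,\dots,y_j,-,\dots,-)$ is nonzero, but vanishes when its first
free argument lies in $\sum_{u\in\cU}u^rM$.
\end{lemma}

\begin{proof}
Suppose not. We choose elements $y_j$, $1\le j\le r|\cU|$, one after
another, keeping $f(y_1,\dots,y_j,-,\dots,-)$ nonzero. At the $j$th
step there are $u_j\in\cU$ and $x\in M$ such that $u_j^rx$ is an
admissible choice. By (a) there is a largest $a\ge r$ for which
$u_j^ax$ is admissible, and we put $y_j=u_j^ax$. Then
\begin{equation} \label{eq:extremal}
f(y_1,\dots,y_{j-1},u_j^iy_j,-,\dots,-)=0\qquad(i\ge1).
\end{equation}
Complete the sequence so that $f(y_1,\dots,y_n)\ne0$.

Some $u\in\cU$ has been used for $r$ indices $j_1<\dots<j_r$. Write
$y_{j_i}=u^{i-1}x_i$. For $\sigma\in S_r$ let $f_\sigma$ be the value
of $f$ obtained by replacing each $y_{j_i}$ with
$u^{\sigma(i)-1}x_i$. By (b), $\sum_\sigma\sgn(\sigma)f_\sigma=0$. If
$\sigma\ne1$, the least $i$ moved by $\sigma$ satisfies
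$\sigma(i)>i$, and so $f_\sigma=0$ by \eqref{eq:extremal}. Hence
$f(y_1,\dots,y_n)=f_1=0$, a contradiction.
\end{proof}

We come to the main step of the proof.

\begin{prop} \label{prop:short}
There is an integer $a$ with the following property. For all
$w_1,\dots,w_m\in U$, the map
$$
(x_1,\dots,x_m)\mapsto\theta(w_1x_1,\dots,w_mx_m)
$$
on $L$ is a finite sum of maps of the same form, in each of which at
least one of the elements $w_j$ lies in $F_a$.
\end{prop}

\begin{proof}
The algebra $U^{\otimes m}$ acts on $L^{\otimes m}$. Let $\cJ$ be the
set of $Z\in U^{\otimes m}$ such that $\theta\circ Z=0$. It is a right
ideal. Order $\mathbb N^m$ lexicographically, and filter
$U^{\otimes m}$ by the subspaces
$$
\sum_{\beta\le\alpha}F_{\beta_1}\otimes\dots\otimes F_{\beta_m},
\qquad\alpha\in\mathbb N^m .
$$
By the Poincar\'e--Birkhoff--Witt theorem the associated graded
algebra is $S^{\otimes m}$, where $S=\bigoplus_iS^i$ is the symmetric
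algebra of $L$. This algebra is commutative, so $\gr\cJ$ is a
two-sided ideal. Put $\cC=S^{\otimes m}/\gr\cJ$. It suffices to prove
that $S^{\alpha_1}\otimes\dots\otimes S^{\alpha_m}$ maps to zero in
$\cC$ when all the $\alpha_j$ exceed some number $a$. The proposition
then follows by induction on $\alpha$, since $\mathbb N^m$ is well
ordered.

Put $e=3m$. For a subset $X\subseteq\{1,\dots,m\}$ consider
$g_X=\theta(b_1,\dots,b_m)$, where
$$
b_j=x_j\quad(j\in X),\qquad
b_j=[y_{j1},[y_{j2},\dots,[y_{je},x_j]\dots]]\quad(j\notin X).
$$
Mark the $x_j$ with $j\in X$ and all the $y_{jl}$. Let $D_X$ be a
polynomial given by Proposition \ref{prop:marked}, and choose $r$
greater than the degrees of all the $D_X$.

For $u\in L$ let $\fw(u)$ be the ideal of $S$ generated by the
Wronskians
$$
\det\bigl((\ad u)^{i-1}y_l\bigr)_{1\le i,l\le r},
\qquad y_1,\dots,y_r\in L,
$$
and let $\fa(u)=uS+\fw(u)$. Take $E$ and $\cU$ from Lemma
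\ref{lem:cofinite} for this $r$, and put $\fa=\sum_{u\in E}\fa(u)$.
We write $\fw_j(u)$, $\fa_j(u)$, $\fa_j$ for the ideals of $\cC$
generated by these ideals placed in the $j$th tensor factor.
Similarly, $y^{(j)}\in\cC$ denotes $y\in L$ placed in the $j$th
factor.

\medskip

{\it Step} 1. {\it For every $u\in L$ the ideal
$\fa_1(u)\cdots\fa_m(u)$ is nilpotent.}

Since $\fa(u)^{r+e}\subseteq u^rS+\fw(u)^e$, it is enough to show
that for every $X$
\begin{equation} \label{eq:mixed}
\prod_{j\in X}(u^{(j)})^r\prod_{j\notin X}\fw_j(u)^e=0 .
\end{equation}
Write $D_X=\sum_\beta t^\beta D_\beta$. Here $t^\beta$ runs over the
monomials in the variables attached to the $x_j$, $j\in X$, and
$D_\beta$ is a polynomial in the variables attached to the $y_{jl}$.
Give the $y_{jl}$ any values in $L$. The identity $g_X\cdot D_X=0$
says that a certain element $\sum_\beta Z_\beta$ lies in $\cJ$. The
term $Z_\beta$ is a combination of tensors whose $j$th factor is
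$u^{\beta_j}$ for $j\in X$, and is a product of $e$ elements of $L$
for $j\notin X$.

Let $\beta$ be lexicographically largest with $D_\beta\ne0$. Passing
to the graded algebra, we see that $D_\beta$ kills at $u$ the
multilinear map
$$
(y_{jl})\mapsto\prod_{j\in X}(u^{(j)})^{\beta_j}
\prod_{j\notin X}\prod_{l=1}^ey_{jl}^{(j)}\in\cC .
$$
Now replace each factor $y_{jl}$ by a product of $r$ independent
variables. The new map is killed at $u$ by $D_\beta$ written in any
choice of one variable from each group of $r$. By Lemma
\ref{lem:interp} it is killed by the product of the Vandermonde
determinants of these groups. Applying a Vandermonde determinant to a
product of $r$ elements gives their Wronskian. Since all
$\beta_j<r$, this proves \eqref{eq:mixed}.

\medskip

{\it Step} 2. {\it The ideal $\fb=\fa_1\cdots\fa_m$ is nilpotent.}

The generators of $\fa(u)$ depend polynomially on $u$, with degree at
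most $r^2$. Let $h$ be the dimension of the space of polynomial
functions on $E$ of degree at most $r^2$. As $k$ is infinite, there
is a set $Q\subset E$ of $mh$ points such that the evaluations at any
$h$ of them form a basis of the dual space. Then $\fa$ is the sum of
the ideals $\fa(u)$ over any $h$ points $u\in Q$.

Every map $\pi\colon Q\to\{1,\dots,m\}$ has a fibre with at least $h$
points. Hence
$$
\fb\subseteq\sum_{u\in Q}\fa_{\pi(u)}(u).
$$
Multiply these inclusions over all $\pi$ and expand the right-hand
side. In each resulting product there is a point $u\in Q$ for which
all of $\fa_1(u),\dots,\fa_m(u)$ occur. For otherwise we could choose
$\pi$ so that no $\fa_{\pi(u)}(u)$ occurs, although this $\pi$ has
contributed a factor. So a power of $\fb$ lies in
$\sum_{u\in Q}\fa_1(u)\cdots\fa_m(u)$. By Step 1 this is a finite sum
of nilpotent ideals.

\medskip

{\it Step} 3. {\it The ideal $\fa$ contains $S^n$ for $n=r|\cU|$.}

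Since $E$ is graded, the space $\fa\cap S^n$ is graded by the degree
which comes from $L$. If it is not the whole of $S^n$, there is a
nonzero linear form $\lambda$ on $S^n$ which vanishes on it and is
supported in a single degree. Put
$f(y_1,\dots,y_n)=\lambda(y_1\cdots y_n)$. This form satisfies
condition (a) of Lemma \ref{lem:greedy} because $\ad u$ raises
degrees. It satisfies (b) because $\fw(u)\subseteq\fa$ for
$u\in\cU$. So some nonzero form $f(y_1,\dots,y_j,-,\dots,-)$ with
$j<n$ vanishes when its first free argument lies in
$\sum_{u\in\cU}(\ad u)^rL$. It also vanishes when this argument lies
in $E$, since $E\subseteq\fa$. This contradicts Lemma
\ref{lem:cofinite}.

\medskip

Finally, if $\fb^q=0$, then by Step 3 the space
$S^{\alpha_1}\otimes\dots\otimes S^{\alpha_m}$ maps to zero in $\cC$
whenever all $\alpha_j\ge nq$.
\end{proof}

\section{Finitely generated Lie algebras} \label{sec:fg}

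In this section we prove Theorems \ref{th:structure} and
\ref{th:main}. We use the following results on associative
PI-algebras. The first is due to Razmyslov, Kemer and Braun
\cite{Ra}, \cite{Ke}, \cite{Br}. The second follows from the theorems
of Kaplansky and Posner; see \cite{Ro}.

\begin{theorem} \label{th:RKB}
Let $R$ be a finitely generated associative $k$-algebra satisfying a
polynomial identity, and let $P$ be the intersection of its prime
ideals. Then $P$ is nilpotent, and $R/P$ embeds in a matrix algebra
$M_n(C)$, where $C$ is a direct product of field extensions of $k$.
\end{theorem}

For the moment we keep the assumptions of Section \ref{sec:env}. Let
$\gamma=[y_1,[y_2,\dots,[y_{e-1},y_e]\dots]]$, where $e=3m$, and put
$$
\Theta=\theta\bigl(\gamma(\theta,\dots,\theta),\dots,
\gamma(\theta,\dots,\theta)\bigr).
$$
The $me$ inner copies of $\theta$ are taken in disjoint sets of
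variables, so that $\Theta$ is multilinear of degree $\nu=m^2e$.

\begin{lemma} \label{lem:uniform}
There is a nonzero polynomial $D\in k[t_1,\dots,t_\nu]$ which kills
the map $(x_1,\dots,x_\nu)\mapsto\Theta(w_1x_1,\dots,w_\nu x_\nu)$
for all $w_1,\dots,w_\nu\in U$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:short} to each inner copy of $\theta$. By
linearity we may assume that each of them has an argument $w_ix_i$ in
which $w_i$ is a product of at most $a$ elements of $L$. Mark the
corresponding $x_i$, one in each inner copy. Regard the factors of
these $w_i$, and all the other arguments $w_ix_i$, as values of new
unmarked variables. Finally, expand the inner copies of $\theta$ into
monomials.

Our map is now a linear combination of specializations of polynomials
$g=\theta(b_1,\dots,b_m)$ in which each $b_j$ has $3m$ marked
variables. Only unmarked variables have been specialized. Since the
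degree of $g$ is bounded independently of the $w_i$, only finitely
many such marked polynomials $g$ occur. By Proposition
\ref{prop:marked}, each is killed by a nonzero polynomial in the
marked $t_i$. Let $D$ be the product of these polynomials.
\end{proof}

Now let $r$ be greater than the degree of $D$. For $u\in L$ let
$\fc(u)$ be the two-sided ideal of $U$ generated by the elements
\begin{equation} \label{eq:capelli}
\sum_{\sigma\in S_r}\sgn(\sigma)\,u^{\sigma(1)-1}w_1\,
u^{\sigma(2)-1}w_2\cdots u^{\sigma(r)-1}w_r,\qquad w_i\in U .
\end{equation}
Then $\fc(u)L$ is an ideal of $L$.

\begin{lemma} \label{lem:ideal}
The polynomial $\Theta$ vanishes on $\fc(u)L$ for every $u\in L$.
\end{lemma}

\begin{proof}
Fix $x_i\in L$ and $w_{i0}\in U$ for $1\le i\le\nu$, and consider
$$
f=\Theta(w_{10}w_{11}\cdots w_{1r}x_1,\ \dots,\
w_{\nu0}w_{\nu1}\cdots w_{\nu r}x_\nu)
$$
as a multilinear function of the $w_{ij}\in U$ with $j\ge1$. Let $L$
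act on $U$ by left multiplication, and let $t_{ij}$ be attached to
$w_{ij}$. By Lemma \ref{lem:uniform}, each
$D(t_{1j_1},\dots,t_{\nu j_\nu})$ kills $f$. So, by Lemma
\ref{lem:interp}, does $\prod_i\Delta(t_{i1},\dots,t_{ir})$. This
says that $\Theta$ vanishes on elements of the form $w_0cx$, where
$c$ is as in \eqref{eq:capelli}. Such elements span $\fc(u)L$.
\end{proof}

Take $N$, $E$ and $\cU$ from Lemma \ref{lem:cofinite} for the present
value of $r$, and put $\fc=\sum_{u\in E}\fc(u)$. This ideal is
graded. The elements \eqref{eq:capelli} depend polynomially on $u$
with bounded degree, so $\fc$ is the sum of finitely many of the
$\fc(u)$.

\begin{lemma} \label{lem:PI}
The algebra $U/\fc$ satisfies a polynomial identity.
\end{lemma}

\begin{proof}
Let $h=\dim(U_0+\dots+U_{N-1})$ and $q=r|\cU|+h$. We show that the
standard polynomial
$$
s_q(w_1,\dots,w_q)=\sum_{\pi\in S_q}\sgn(\pi)\,
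w_{\pi(1)}\cdots w_{\pi(q)}
$$
takes all its values in $\fc$. If not, there is a linear form
$\lambda$ on $U$, vanishing on $\fc$ and supported in a single degree,
such that $f=\lambda\circ s_q\ne0$.

Apply Lemma \ref{lem:greedy} to $f$, with $L$ acting on $U$ by left
multiplication. Condition (a) holds for reasons of degree. Condition
(b) holds because a Vandermonde determinant in $r$ of the arguments
sends each product $w_{\pi(1)}\cdots w_{\pi(q)}$ into $\fc(u)$. We
obtain a nonzero alternating form in more than $h$ arguments. It
vanishes when its first argument, and hence when any argument, lies
in $\sum_{u\in\cU}u^rU$. This is impossible, since that subspace has
codimension at most $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:structure}]
Call an ideal of $L$ \emph{good} if it is the last term of a finite
chain of ideals of $L$ which starts at $0$ and has $\theta$ vanishing
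on all its factors. Finite sums of good ideals are good. Since
$m\ge2$, an ideal which is nilpotent modulo a good ideal is also
good.

If $\Theta$ vanishes on an ideal $K$, then $K$ is good. Indeed, let
$K_1$ be the span of the values of $\theta$ on $K$, and let $K_2$ be
the $e$th term of the lower central series of $K_1$. Both are ideals
of $L$. The polynomial $\theta$ vanishes on $K/K_1$ and on $K_2$, and
$K_1/K_2$ is nilpotent.

We claim that $L$ has a good ideal $I$ such that the associative
algebra $R$ generated by the adjoint operators on $L/I$ is a
PI-algebra. This property passes to quotients of $L$. The hypothesis
on $L$ defines a variety, so in proving the claim we may replace $L$
by a relatively free algebra of finite rank. That algebra is graded,
and the results above apply to it. Put $I=\fc L$. It is a finite sum
of ideals $\fc(u)L$, so it is good by Lemma \ref{lem:ideal}. The
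algebra $R$ is a quotient of $U/\fc$, and Lemma \ref{lem:PI} proves
the claim.

Return to an arbitrary $L$ as in the theorem. The algebra $R$ is
finitely generated. Let $P$ be as in Theorem \ref{th:RKB}, and let
$J$ be the kernel of the Lie homomorphism $L\to R/P$. As $P$ is
nilpotent, so is $J/I$. Hence $J$ is good, and $L/J$ embeds in
$\mathfrak{gl}_n(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $L$ is finitely generated and $d\ge1$. Let
$\theta$ be the commutator of degree $2^d$ which defines solvability
of length $d$. By Theorem \ref{th:structure}, $L$ has a solvable
ideal $J$ such that $L/J$ embeds in a product of algebras
$\mathfrak{gl}_n(K_i)$, where the $K_i$ are field extensions of $k$.
The $K_i$-span of the image of $L$ in $\mathfrak{gl}_n(K_i)$ is a
quotient of $K_i\otimes_kL$. So its 2-generated subalgebras are
solvable. By Theorem \ref{th:finite} it is solvable, and its derived
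length is at most $n^2$. Thus $L$ is solvable.

In particular, the relatively free algebra of rank $c$ in the variety
defined by the hypothesis is solvable. Its derived length gives the
required bound. The multihomogeneous components of the defining
identities have integer coefficients, so this length depends on $k$
only through its characteristic.
\end{proof}

The Mal'cev correspondence gives a consequence for groups.

\begin{corol} \label{cor:groups}
Let $G$ be a $c$-generated group which is residually torsion-free
nilpotent. If every $2$-generated subgroup of $G$ is solvable of
derived length at most $d$, then $G$ is solvable of derived length
bounded in terms of $c$ and $d$.
\end{corol}

\begin{proof}
We may assume that $G$ is torsion-free nilpotent. Its rational Lie
algebra $L$ is $c$-generated and has the same derived length as $G$.
Any two elements of $L$ have nonzero multiples $\log g$ and $\log h$
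with $g,h\in G$, and so generate the Lie algebra of
$\langle g,h\rangle$. Now apply Theorem \ref{th:main}.
\end{proof}

\section{Radical elements and residually finite groups}
\label{sec:examples}

We first recall why the bound in Theorem \ref{th:main} has to depend
on $c$ in positive characteristic. Examples of this kind are well
known; for nonsolvable Engel Lie algebras and nonsolvable locally
finite groups of bounded exponent see \cite{BMW}, \cite{Ra}.

\begin{example} \label{ex:charp}
Let $k$ have characteristic $p>0$, and let $\fm$ be the maximal ideal
of $k[z_1,z_2,\dots]/(z_1^p,z_2^p,\dots)$. Put
$L=\mathfrak{sl}_3\otimes\fm$. Two elements of $L$ involve at most
$16$ elements of $\fm$, each with $p$th power zero. So they generate
a nilpotent subalgebra of class at most $16(p-1)$. But the $j$th
derived algebra of $L$ is $\mathfrak{sl}_3\otimes\fm^{2^j}\ne0$.
\end{example}

The examples for Theorem \ref{th:element} must be finitely generated.
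They are based on the fact that the plane contains arbitrarily large
sets with no three points on a line.

\begin{proof}[Proof of Theorem \ref{th:element}]
We start with (ii). Let $B$ be the commutative $\F_2$-algebra with
generators $z_\xi$, $\xi\in\Z^2$, and relations
$$
z_\xi z_\eta z_\zeta=0\quad\text{whenever}\quad
\det(\eta-\xi,\zeta-\xi)=0 .
$$
The monomials not divisible by any of these products form a basis of
$B$. The group $\Z^2$ acts on $B$ by translations. Let $E_3(B)$ be
the group generated by the elementary matrices $e_{ij}(b)$ of size
$3$, and put
$$
G=E_3(B)\rtimes\Z^2,\qquad y=e_{12}(z_0).
$$
For distinct $i,j,l$ we have $[e_{ij}(b),e_{jl}(b')]=e_{il}(bb')$.
So $G$ is generated by $\Z^2$, the $e_{ij}(1)$ and $y$.

Let $x\in G$ have image $v$ in $\Z^2$. The ideal $\fn$ of $B$
generated by the $z_{iv}$, $i\in\Z$, is stable under translation by
$v$, and $\fn^3=0$. The congruence subgroup of $E_3(B)$ modulo $\fn$
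is therefore nilpotent of class at most $2$. It contains $y$ and is
normalized by $x$. So $\langle x,y\rangle$ has derived length at most
$3$.

The normal closure of $y$ contains all the $e_{ij}(z_\xi)$. Its $s$th
derived subgroup contains $e_{12}(z_{\xi_1}\cdots z_{\xi_n})$ for
$n=2^s$ and any $\xi_i$. This element is nontrivial for
$\xi_i=(i,i^2)$. So the normal closure is not solvable.

For a prime $\ell$ define a finite ring $B_\ell$ in the same way as
$B$, using the plane $\F_\ell^2$. Reduction modulo $\ell$ gives a
homomorphism from $G$ to $E_3(B_\ell)\rtimes\F_\ell^2$. Any finite set
of basis monomials of $B$ remains linearly independent in $B_\ell$
for all large $\ell$. Hence $G$ is residually finite.

For (i) we use an infinitesimal version of this construction. Let
$A=k[z_{ij}:i,j\ge0]$, with derivations $\partial_1z_{ij}=z_{i+1,j}$
and $\partial_2z_{ij}=z_{i,j+1}$. Put $z=z_{00}$, and write
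$\partial_v=v_1\partial_1+v_2\partial_2$ for $v\in k^2$. Let $\fq$ be
the smallest ideal which is stable under $\partial_1,\partial_2$ and
contains all products
$(\partial_v^iz)(\partial_v^jz)(\partial_v^lz)$ with $v\in k^2$ and
$i,j,l\ge0$. Put $B=A/\fq$, and let $\fm$ be the ideal of $B$
generated by the $z_{ij}$.

We claim that $\fm^n\ne0$ for all $n\ge3$. Consider the formal series
$z(\xi)=\exp(\partial_\xi)z$ in the two coordinates of $\xi$. The
linear forms $\lambda$ on the component of $A$ of degree $n$
correspond bijectively to the symmetric series
$\lambda(z(\xi_1)\cdots z(\xi_n))$. The component of $\fq$ of degree
$n$ is spanned by the coefficients of the series
$$
z(\eta+\tau_1v)\,z(\eta+\tau_2v)\,z(\eta+\tau_3v)\,
z(\xi_4)\cdots z(\xi_n),\qquad v\in k^2 .
$$
So the nonzero form which corresponds to
$\prod_{i<j<l}\det(\xi_j-\xi_i,\xi_l-\xi_i)^2$ vanishes on $\fq$.
This proves the claim.

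Now let $L=(\mathfrak{sl}_2\otimes B)\rtimes(k\partial_1+k\partial_2)$
and $y=y_0\otimes z$, where $0\ne y_0\in\mathfrak{sl}_2$. The algebra
$L$ is generated by $\mathfrak{sl}_2\otimes1$, $\partial_1$,
$\partial_2$ and $y$. If $x\in\partial_v+\mathfrak{sl}_2\otimes B$,
then $\langle x,y\rangle$ lies in $kx+\mathfrak{sl}_2\otimes\fn$,
where $\fn$ is the ideal generated by the $\partial_v^iz$. Since
$\fn^3=0$, its derived length is at most $3$. The ideal generated by
$y$ is $\mathfrak{sl}_2\otimes\fm$, which is not solvable by the
claim.
\end{proof}

\section{Concluding remarks} \label{sec:concl}

The results of Section \ref{sec:der} hold over every field. We have
used the assumption that $k$ is infinite in Theorem \ref{th:finite},
and wherever the element $u$ was varied in a vector space, above all
in Lemma \ref{lem:cofinite} and in Step 2 of Proposition
\ref{prop:short}.

\begin{quest}
Does Theorem \ref{th:main} hold over finite fields?
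\end{quest}

The analogue of Theorem \ref{th:main} for residually finite groups is
\cite[Question 5.5]{GKPS}. We have obtained it only in the case
covered by Corollary \ref{cor:groups}. For finite $p$-groups there
are two difficulties. The associated Lie algebra is defined over
$\F_p$, and its derived length may be smaller than that of the group.
Theorem \ref{th:element} shows that a positive answer cannot come
from treating one element at a time: the hypothesis has to be used
for products of elements, as it is used for sums in Lemma
\ref{lem:vand}.

\end{document}
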